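\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Collaborative Bandits with a Dishonest Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ users who repeatedly choose among $A$ arms with adversarial losses. They can share advice, but most of them may be lying. In the competitive collaborative learning model of Awerbuch and Kleinberg, $h$ honest users have the same expected losses and act together in each of $k$ rounds. We show that the minimax regret per honest user is $\min\{k,\sqrt{kA},\sqrt{k(N+A)/h}\}$ up to logarithmic factors. The best previous bound for collaborating users grew as $k^{3/4}$.

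We then drop both synchrony and common tastes. Users make $T$ decisions in an arbitrary order, with arbitrary losses fixed in advance. Using public randomness, we give every set of honest users total regret $T^{o(1)}(\sqrt{TN}+A^{1/3}T^{2/3})$. In a large community this is nearly optimal, and it nearly matches what is achievable when users observe the loss of every arm.

A lower bound of order $\sqrt{TAN}$ had been expected for the second problem. Our protocol rules it out for losses fixed in advance, and we prove that it does hold for adaptive losses.
\end{abstract}

\section{Introduction}

One person cannot try a million merchants, but a million people can, and reviews are our way of pooling what they find. The trouble is that reviews are cheap to fake, honest people disagree, and last year's best merchant may be a poor choice today. How much of the value of pooled experience survives when all three problems occur together?

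Awerbuch and Kleinberg \cite{AK} formalized this question as a multi-armed bandit problem with dishonest users. They showed that a constant fraction of like-minded honest users, acting in lockstep, can learn in polylogarithmic time. Their regret bound is not of the optimal order, and they left open the problems of proving lower bounds, of handling users who act one at a time, and of weakening the assumption that honest users agree. We determine the optimal regret in their model up to logarithmic factors. We also remove both assumptions, with a nearly optimal bound when the community is large.

Neither of our protocols tries to identify the honest users. Each user runs a bandit algorithm whose options are sources of advice. We then add up the resulting guarantees, using only those that belong to honest users.

\subsection{Motivating example}

Suppose that a marketplace has $A$ merchants and $N\ge A$ customers, each of whom makes $k\ll A$ purchases. One customer in a hundred is honest and shares your tastes. The others write whatever reviews will hurt you most.

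On your own you will probably never visit the best merchant, so your regret can be of order $k$. Averaging the reviews does not help, and neither does taking their median. Our first protocol gives you regret $\widetilde O(\sqrt k)$, provided that you and the customers like you all shop once a day.

Now suppose that people shop at unrelated times and that no two have the same tastes. Fix any merchant and any one percent of the customers who are honest. If $N\ge A\sqrt k$, our second protocol gives these customers average regret $k^{1/2+\epsilon}\,\mathrm{polylog}(A)$ against that merchant, for any fixed $\epsilon>0$.

\section{The model}

There are $N$ users, $A\ge2$ arms, and a public board on which users post under their own names. A set $H\subseteq[N]$ of \emph{honest} users follows our protocol. It is fixed before play begins, and the protocol does not know it. An adversary controls the other users. It sees everything that has happened, including past coin flips, but cannot predict future coin flips. The horizon is known. We write $\widetilde O$ to hide factors polylogarithmic in $N$, $A$ and the horizon.

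In the \emph{consistent model} \cite{AK} there are $k$ rounds. In round $t$ the users post messages, with the dishonest users allowed to post last. The adversary then chooses $\ell^t\in[0,1]^A$. Finally each $u\in H$ uses fresh coins to pick an arm $a_u^t$, and observes a loss in $[0,1]$ with conditional expectation $\ell^t(a_u^t)$. The regret of $u$ against an arm $a$ is
\[ \Reg(u,a)=\E\sum_{t\le k}\bigl(\ell^t(a^t_u)-\ell^t(a)\bigr). \]
If several groups with different tastes follow the protocol, each of them can play the role of $H$.

In the \emph{general model} there are $T$ steps. A schedule $u^1,\dots,u^T\in[N]$ and loss vectors $\ell^1,\dots,\ell^T\in[0,1]^A$ are fixed in advance, and are known to the adversary but not to the protocol. At step $t$ the name $u^t$ is announced. That user picks an arm $a^t$, observes $\ell^t(a^t)$, and may post. The losses of different users need not be related in any way, and the dishonest users still post adaptively. We measure
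\[ \Reg(H,a)=\E\sum_{t:\,u^t\in H}\bigl(\ell^t(a^t)-\ell^t(a)\bigr), \]
and write $k=\lceil T/N\rceil$. This is the model of \cite{C16} with bandit feedback and oblivious losses. Here we also assume a public random beacon, which a trusted platform could supply. The consistent model needs no beacon, and our lower bounds hold even if there is one.

\section{The results}

Our first result concerns the consistent model.

\begin{theorem}\label{thm:delegation}
For every $R\in[\sqrt k,k]$ there is a polynomial time protocol such that, for every $H$, every $u\in H$ and every arm $a$,
\[ \Reg(u,a)\le O\bigl(\log(2|H|)\log((N+A)k)\bigr)\cdot\Bigl(R+\frac{k(N+A)}{R\,|H|}\Bigr). \]
\end{theorem}

Suppose that $|H|\ge h$, and put $\kappa=\min\{A,(N+A)/h\}$. Taking $R=\min\{k,\sqrt{k(N+A)/h}\}$ gives regret $\widetilde O(\sqrt{k(N+A)/h})$. Users who ignore one another can achieve $O(\sqrt{kA})$ \cite{AB}. So regret $\widetilde O(\min\{k,\sqrt{\kappa k}\})$ is achievable.

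This is optimal. Given a protocol, let $R(h)$ be the worst-case average regret of the users in $H$, over all arms and all instances with $|H|\ge h$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that every protocol satisfies, for $1\le h\le N$,
\[ R(h)\ge c\min\Bigl\{k,\ \frac{\kappa k}{R(\max\{h,N/2\})}\Bigr\}. \]
In particular $R(h)=\Omega(\min\{k,\sqrt{\kappa k}\})$.
\end{theorem}

Thus it takes $\widetilde\Theta(\kappa/\delta^2)$ rounds to bring the regret per round down to a small $\delta$. The first inequality also explains the parameter $R$: a protocol can protect small groups better only by charging large groups more.

Our second result concerns the general model.

\begin{theorem}\label{thm:voting}
There is a constant $C$ such that for every integer $d\ge1$ there is a polynomial time protocol with
\[ \Reg(H,a)\le k^{1/d}\bigl(C\log(Ak)\bigr)^{d}\cdot\bigl(\sqrt{TN}+A^{1/3}T^{2/3}\bigr) \]
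for every set $H$ of honest users and every arm $a$.
\end{theorem}

We may assume $A\le T$, since otherwise the bound is trivial. Then $d=\lceil\sqrt{\log k}\,\rceil$ makes the leading factor $T^{o(1)}$. Once $N\ge A\sqrt k$, the term $\sqrt{TN}$ dominates, and for fixed $d$ the dependence on $A$ is polylogarithmic.

\begin{theorem}\label{thm:lowergeneral}
Fix any protocol for the general model.
\begin{enumerate}
\item Some instance has $\Reg(H,a)=\Omega(\min\{T,\sqrt{T(N+A)}\})$.
\item Suppose that $N$ divides $T$ and that $\ell^t$ may depend on the play before step $t$. Then some instance has $\Reg(H,a)\ge\frac1{32}\min\{T,\sqrt{TAN}\}$.
\end{enumerate}
\end{theorem}

By part 1, Theorem~\ref{thm:voting} is optimal up to its leading factor when $N\ge A\sqrt k$. We do not know the optimal rate in smaller communities. Users who ignore one another match part 2, so against adaptive losses collaboration is worthless in the worst case. The contrast is large. With $N=A^2$ and $k=A$, adaptive losses force regret $\Omega(T)$, while fixed losses allow $T/k^{1/2-o(1)}$.

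\section{The protocols}

Both protocols use one subroutine, a bandit algorithm in which each option $o$ has a \emph{price} $b_o$. Keeping $o$ available costs about $1/b_o$ per step, and competing with $o$ over any stretch of time costs about $b_o$. A user can therefore afford a very long list of options, provided that most of them are expensive. Section~\ref{sec:prices} gives the precise statement.

\subsection{Outline of the delegation protocol}

As in \cite{AK}, the options of a user in the consistent model are to play an arm or to delegate to another user, who may delegate further. The new ingredient is that each user gives every option an independent random price. The analysis in Section~\ref{sec:delegation} has three steps:
\begin{itemize}
\item Chains of delegation are resolved to a fixed point in each round. So delegating to an honest user costs exactly what that user pays, in expectation.
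\item Hence each honest user does nearly as well as each of her options, and these guarantees add up along any path of honest users that ends at an arm.
\item The prices are independent of $H$, so there is a cheap path with $O(\log|H|)$ edges.
\end{itemize}

\subsection{Outline of the voting protocol}

Delegation fails in the general model, because doing as well as another user says nothing about one's own losses. Instead we maintain public distributions over arms. Time is divided into epochs at $d$ nested scales.
\begin{itemize}
\item In each epoch, every user fills a list of slots with arms sampled from that epoch's distribution. The $i$th slot has price proportional to $i$.
\item The beacon selects a few \emph{testers}. Each estimates the losses of her own slots, adds a penalty proportional to the price, and votes for the winner.
\item Later epochs with the same parent sample from the votes cast so far.
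\end{itemize}
A tester can cast only one vote, so lying can dilute an arm's share by only a limited factor. Honest testers gather their data separately from ordinary play, so lying cannot change their votes within an epoch.

The analysis in Section~\ref{sec:voting} fixes $H$ and $a$ and proceeds as follows:
\begin{itemize}
\item The probability that an honest tester votes for $a$ is at least of the order of the current share of $a$ times her regret to $a$, in suitable units.
\item So if $H$ has large regret in an epoch, then the number of votes for $a$ is likely to double. This can happen only logarithmically often.
\item In those few epochs we compare with the slots of the next finer scale. At the finest scale the epochs are too short to have large regret.
\end{itemize}

\section{Related work}

\textbf{Competitive collaborative learning:} The consistent model, and the idea of resolving learned delegations by a random walk, are due to Awerbuch and Kleinberg \cite{AK}. When $h$ and $A$ are proportional to $N$, their algorithm has regret $k^{3/4}$ up to polylogarithmic factors. We know of no later improvement. Awerbuch and Hayes \cite{AH} obtain dynamic regret bounds for honest users with identical valuations and a bounded number of options.

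\textbf{Guarantees for every honest set:} Christiano \cite{C14} gives such guarantees for accepting or rejecting proposed interactions. We take two devices from that paper: a beacon that decides whose reports count, and the partition of users in the proof of Theorem~\ref{thm:lowergeneral}(1). In \cite{C16} he obtains regret $O(\sqrt{T(N+\log A)})$ in the general model with full feedback. He asks about contextual bandit feedback, and expects that regret $\Omega(\sqrt{TAN})$ is unavoidable without stochastic assumptions. Theorems~\ref{thm:voting} and~\ref{thm:lowergeneral} show that, in the basic case where the experts are the arms themselves, this is true for adaptive losses and false for oblivious ones.

\textbf{Collaborative search:} Awerbuch, Patt-Shamir, Peleg and Tuttle \cite{APPT} study users who search for a good object of fixed value with the help of a public board. Spreading a good object through a limited number of votes per user is an idea from that line of work. So is proving lower bounds with indistinguishable groups of users.

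\textbf{Other multi-user bandits:} Recent work on Byzantine users \cite{VSS,MAPH,HWC} assumes stochastic losses. Work on adversarial losses assumes that all users are honest \cite{CGM}, or that a network of similar users is given \cite{HPVP}.

\textbf{Tools:} Lattimore \cite{L} characterized how regret can be traded between arms. Our subroutine combines the weighted entropy of \cite{BDHN} with the projection method of \cite{HW} for switching comparators. Lemma~\ref{lem:path} is a standard calculation in first-passage percolation \cite{J}. Peng and Zhang \cite{PZ} use nested time scales in a similar way, to learn from experts in small memory.

\begin{thebibliography}{99}
\bibitem{AB} J.-Y. Audibert and S. Bubeck. Minimax policies for adversarial and stochastic bandits. COLT, 2009.
\bibitem{ACFS} P. Auer, N. Cesa-Bianchi, Y. Freund and R. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 2002.
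\bibitem{AH} B. Awerbuch and T. Hayes. Online collaborative filtering with nearly optimal dynamic regret. SPAA, 2007.
\bibitem{AK} B. Awerbuch and R. Kleinberg. Competitive collaborative learning. COLT, 2005; \emph{J. Comput. Syst. Sci.}, 2008.
\bibitem{APPT} B. Awerbuch, B. Patt-Shamir, D. Peleg and M. Tuttle. Adaptive collaboration in peer-to-peer systems. ICDCS, 2005.
\bibitem{BDHN} S. Bubeck, N. Devanur, Z. Huang and R. Niazadeh. Multi-scale online learning: theory and applications to online auctions and pricing. \emph{JMLR}, 2019.
\bibitem{CGM} N. Cesa-Bianchi, C. Gentile and Y. Mansour. Delay and cooperation in nonstochastic bandits. \emph{JMLR}, 2019.
\bibitem{C14} P. Christiano. Provably manipulation-resistant reputation systems. arXiv:1411.1127, 2014.
\bibitem{C16} P. Christiano. Collaborative prediction with expert advice. arXiv:1603.06265, 2016.
\bibitem{HPVP} M. Herbster, S. Pasteris, F. Vitale and M. Pontil. A gang of adversarial bandits. NeurIPS, 2021.
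\bibitem{HW} M. Herbster and M. Warmuth. Tracking the best linear predictor. \emph{JMLR}, 2001.
\bibitem{HWC} Z. Hu, Y. Wang and C. Chen. Robust decentralized multi-armed bandits: from corruption-resilience to Byzantine-resilience. arXiv:2511.10344, 2025.
\bibitem{J} S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combin. Probab. Comput.}, 1999.
\bibitem{L} T. Lattimore. The Pareto regret frontier for bandits. NeurIPS, 2015.
\bibitem{MAPH} A. Mitra, A. Adibi, G. Pappas and H. Hassani. Collaborative linear bandits with adversarial agents: near-optimal regret bounds. NeurIPS, 2022.
\bibitem{PZ} B. Peng and F. Zhang. Online prediction in sub-linear space. SODA, 2023.
\bibitem{VSS} D. Vial, S. Shakkottai and R. Srikant. Robust multi-agent multi-armed bandits. arXiv:2007.03812, 2020.
\end{thebibliography}

\section{Appendix: Bandits with prices}\label{sec:prices}

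\subsection{The algorithm}

There are $M$ options and at most $k$ steps. The prices satisfy $1\le b_o\le B$, where $B\ge k$. At step $t$ the algorithm announces a distribution $q^t$. A cost vector $c^t\in[0,1]^M$ and a comparison option $o^t$ are then chosen, depending arbitrarily on the past. The algorithm draws $O^t\sim q^t$ and observes $y^t\in[0,1]$ with conditional expectation $c^t(O^t)$.

Let $\epsilon=1/(MB)$, and let $\Delta$ be the set of distributions whose entries are all at least $\epsilon$. Let $z^o=(1-M\epsilon)e_o+\epsilon\mathbf 1\in\Delta$. Define the Bregman divergence
\[ D(z,q)=\sum_o b_o\Bigl(z_o\ln\frac{z_o}{q_o}-z_o+q_o\Bigr). \]
The algorithm PRICED is:
\begin{itemize}
\item Start from $q^1=z^o$ for a cheapest option $o$.
\item After step $t$, form the estimate $\hat c^t=y^te_{O^t}/q^t_{O^t}$.
\item Set $\tilde q_o=q^t_o\exp(-\hat c^t_o/b_o)$, and let $q^{t+1}$ minimize $D(\cdot,\tilde q)$ over $\Delta$.
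\end{itemize}

\subsection{Analysis}

\begin{lemma}\label{lem:priced}
Let $\Lambda=2\ln(MB)+3$. Then
\[ \E\sum_t\bigl(c^t(O^t)-c^t(o^t)\bigr)\le\frac k2\sum_o\frac1{b_o}+\Lambda\,\E\sum_{t:\ t=1\text{ or }o^t\ne o^{t-1}}b_{o^t}. \]
\end{lemma}
\begin{proof}
Let $z\in\Delta$. Direct expansion gives $\ip{q^t-z}{\hat c^t}=D(z,q^t)-D(z,\tilde q)+D(q^t,\tilde q)$. The Pythagorean inequality for Bregman projections gives $D(z,\tilde q)\ge D(z,q^{t+1})$. Since $e^{-x}-1+x\le x^2/2$ for $x\ge0$, we obtain
\begin{equation}\label{eq:step}
\ip{q^t-z}{\hat c^t}\le D(z,q^t)-D(z,q^{t+1})+\sum_o\frac{q^t_o(\hat c^t_o)^2}{2b_o}.
\end{equation}
Take $z=z^{o^t}$. The conditional expectation of the left side is $\ip{q^t-z^{o^t}}{c^t}$, and that of the last sum is at most $\frac12\sum_o1/b_o$.

Note that $\ip b{z^o}\le b_o+1\le 2b_o$. Consider a maximal run of steps $t_0\le t<t_1$ on which $o^t=o$. The divergences in \eqref{eq:step} telescope to
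\[ \sum_{o'}b_{o'}z^o_{o'}\ln\frac{q^{t_1}_{o'}}{q^{t_0}_{o'}}+\ip b{q^{t_0}-q^{t_1}}\le2b_o\ln(MB)+\ip b{q^{t_0}-q^{t_1}}. \]
The last terms telescope across runs, to at most $\ip b{q^1}\le2b_{o^1}$. Finally, replacing $z^{o^t}$ by $e_{o^t}$ costs at most $kM\epsilon\le1\le b_{o^1}$ in total.
\end{proof}

\section{Appendix: The delegation protocol}\label{sec:delegation}

\subsection{The algorithm}

The options are the $M=N+A$ users and arms. Before play, user $u$ draws independent exponential variables $\xi_{uo}$ of mean $1$. She starts a copy of PRICED with $B=2kM$ and prices
\[ b_{uo}=R+\frac{kM}{R}\bigl(1-e^{-\xi_{uo}}\bigr). \]
In round $t$ she does the following:
\begin{itemize}
\item Post her distribution $q_u^t$. Treat any missing or invalid post as the point mass on arm $1$.
\item Consider the walk that moves from a user $v$ to an option drawn from $q^t_v$, and stops when it reaches an arm. Its outcome is that arm, or arm $1$ if it never stops. Compute the law $p^t_o$ of the outcome from each starting option $o$.\footnote{Users who cannot reach an arm have outcome $1$, and the remaining laws solve a nonsingular linear system. Throughout, we measure running time in real arithmetic operations.}
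\item Draw $O\sim q^t_u$, play an arm drawn from $p^t_O$, and report the observed loss to PRICED.
\end{itemize}

\subsection{Analysis}

All honest users compute the same laws. Put $c^t(o)=\ip{p^t_o}{\ell^t}$ and $L(o)=\E[\sum_tc^t(o)\mid\xi]$, where $\xi$ is the collection of all honest users' draws. Let $\Lambda=2\ln(2kM^2)+3$.

\begin{lemma}\label{lem:edge}
We have $\Reg(u,a)=\E[L(u)-L(a)]$ for $u\in H$. With probability at least $1-1/k$ over $\xi$, every $u\in H$ and every option $o$ satisfy
\[ L(u)-L(o)\le\Lambda\Bigl(2R+\frac{kM}R\,\xi_{uo}\Bigr). \]
\end{lemma}
\begin{proof}
Conditioning on the first step of the walk gives $p^t_u=\sum_oq^t_u(o)p^t_o$. So the expected loss of $u$ in round $t$ is $\ip{q_u^t}{c^t}=c^t(u)$. Since $c^t(a)=\ell^t(a)$, the first claim follows.

The vector $c^t$ is fixed before $u$ draws her option. Lemma~\ref{lem:priced}, applied conditionally on $\xi$, therefore gives
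\[ L(u)-L(o)\le\Lambda b_{uo}+\frac{k}{2R}Z_u,\qquad Z_u=\sum_{o'}\frac R{b_{uo'}}. \]
The terms of $Z_u$ are independent and lie in $[0,1]$. Because $1-e^{-\xi_{uo}}$ is uniform on $[0,1]$ and $R^2\ge k$,
\[ \E Z_u=\frac{R^2}k\ln\Bigl(1+\frac{kM}{R^2}\Bigr)\le\frac{R^2}k\ln(1+M). \]
We have $\E e^{Z_u}\le e^{2\E Z_u}$. By Markov's inequality and a union bound, with probability at least $1-1/k$ every $u\in H$ has $Z_u\le2\E Z_u+\ln(Nk)$. In that case
\[ \frac k{2R}Z_u\le R\ln(1+M)+\frac R2\ln(Nk)\le\Lambda R. \]
It remains to note that $b_{uo}\le R+(kM/R)\xi_{uo}$.
\end{proof}

Next we find a cheap path. Write $\eta_h=1+\frac12+\dots+\frac1h$.

\begin{lemma}\label{lem:path}
Let $h=|H|$ and fix an arm $a$. Give the edge from $v\in H$ to $o\in H\cup\{a\}$ length $\xi_{vo}$. For each $u\in H$, the shortest path from $u$ to $a$ has expected length at most $2\eta_h/(h+1)$, and at most $\eta_h$ edges in expectation.
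\end{lemma}
\begin{proof}
Add the users in order of their distance to $a$. Suppose that $i$ vertices, including $a$, have been reached. There are $i(h+1-i)$ edges from unreached to reached vertices. By memorylessness, the distance increases by an exponential variable of rate $i(h+1-i)$, and the edge used is uniform among these edges. So the largest distance has expectation
\[ \sum_{i=1}^h\frac1{i(h+1-i)}=\frac{2\eta_h}{h+1}. \]
Conditionally on the order in which users are added, the $i$th user attaches to a uniformly random earlier vertex. Her expected depth satisfies $\delta_i=1+\frac1i\sum_{j<i}\delta_j$ with $\delta_0=0$, whose solution is $\delta_i=\eta_i\le\eta_h$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:delegation}]
Sum the inequality of Lemma~\ref{lem:edge} along the path of Lemma~\ref{lem:path}. The left sides telescope to $L(u)-L(a)$. The exceptional event contributes at most $k\cdot\frac1k$ to the expectation. Hence
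\[ \Reg(u,a)\le1+2\Lambda\eta_h\Bigl(R+\frac{kM}{R(h+1)}\Bigr).\qedhere \]
\end{proof}

\section{Appendix: The voting protocol}\label{sec:voting}

\subsection{The algorithm}

Let $N'=N+A^{2/3}T^{1/3}$. If $T\le N'$ then the regret is at most $T\le\sqrt{TN'}$ and there is nothing to prove. So assume $T>N'$, and set
\[ s=\lceil T/N'\rceil,\quad n=\lceil2N'\rceil,\quad m=\lceil s^{1/(2d)}\rceil,\quad\Lambda=\ln(d^3s^5)+3,\quad\rho=\Lambda\sqrt{ds}. \]
Then $2\le m\le s\le k$, $A\le n$, and $T\le ns/2$. Write $\eta=1+\frac12+\dots+\frac1s$, and note that $\Lambda\ge2\eta$.

\emph{Sessions.} Cut the steps of each user into consecutive \emph{sessions} of $s$ steps, the last of which may be shorter. There are at most $N+T/s\le n$ sessions. Number them in order of first appearance. Each session acts as a separate user, and is honest if its owner is.

\emph{Epochs.} The whole horizon is the epoch of level $0$. Each epoch of level $j<d$ is cut into $m$ consecutive \emph{children} of level $j+1$, with lengths as equal as possible. An epoch of level $d$ has length at most $\lceil T/m^d\rceil\le n\sqrt s$.

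Each epoch of level less than $d$ has a \emph{ballot box}, which initially holds one copy of every arm. Each session has $ds$ \emph{slots} $(j,i)$, for $j\in[d]$ and $i\in[s]$. It runs a single copy of PRICED on its slots, with prices $b_{(j,i)}=i\sqrt{ds}$ and $B=s\sqrt{ds}$. The constant in Lemma~\ref{lem:priced} is then $\Lambda$, and $\Lambda b_{(j,i)}=i\rho$.

When an epoch $I$ of level $j\ge1$ begins (coarser epochs first, if several begin together):
\begin{itemize}
\item Let $w_I$ be the law of a uniformly random ballot from the box of its parent.
\item The beacon chooses a uniformly random set of $A$ of the $n$ session numbers. These are the testers for $I$.
\item Each session fills its slots $(j,1),\dots,(j,s)$ with independent samples from $w_I$, and sets counters $\hat L_{I,1},\dots,\hat L_{I,s}$ to zero.
\end{itemize}
At each of its steps, a session does the following:
\begin{itemize}
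\item Draw $j\in[d]$ uniformly, and independently draw $i\in[s]$ with probability $1/(i\eta)$.
\item If it is a tester for the current epoch $I$ of level $j$, this is a \emph{test step}. Play the arm in slot $(j,i)$, and add $di\eta$ times the loss to $\hat L_{I,i}$. Leave PRICED unchanged.
\item Otherwise, let PRICED choose a slot, play its arm, and report the loss to PRICED.
\end{itemize}
When $I$ ends, each tester that acted in $I$ votes for the arm in a slot $(j,i)$ minimizing $\hat L_{I,i}+2i\rho$. One vote per tester is added to the box of the parent. All other posts are ignored.\footnote{A user need do nothing outside her own steps. She can draw samples when she first needs them, and post her tentative vote after each step, with the last valid post counting.}

\subsection{Analysis}

Fix $H$ and $a$. Let $\F_I$ be the history just before the random choices that begin $I$. Consider an honest session $x$ that acts in $I$. Let $L_{x,I}(\cdot)$ be the sum of $\ell^t(\cdot)$ over its steps in $I$, and let $a_1,\dots,a_s$ be the arms it samples for $I$. Define
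\[ V_{x,I}=\min_{i\le s}\bigl(L_{x,I}(a_i)+i\rho\bigr),\qquad X_{x,I}=V_{x,I}-L_{x,I}(a),\qquad S_I=\sum_x\E[X_{x,I}\mid\F_I]. \]
The last sum is over honest sessions that act in $I$. The losses and the schedule are fixed in advance, so $S_I$ is a function of $w_I$.

Our first lemma converts regret into votes.

\begin{lemma}\label{lem:vote}
Conditionally on $\F_I$ and on being a tester for $I$, the session $x$ votes for $a$ with probability at least
\[ w_I(a)\cdot\frac{\E[X_{x,I}\mid\F_I]-3\rho}{6\rho}. \]
\end{lemma}
\begin{proof}
Drop the subscripts $x$ and $I$. Given the samples, $\hat L_i$ is a sum of at most $s$ independent terms, each with second moment at most $di\eta$. Its mean is $L(a_i)$. By Chebyshev's inequality, the event
\[ G=\bigl\{|\hat L_i-L(a_i)|\le i\rho\text{ for all }i\bigr\} \]
fails with conditional probability at most $\sum_i sd\eta/(i\rho^2)=sd\eta^2/\rho^2\le\frac12$.

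Let $V_{-i}$ be the minimum defining $V$ with the index $i$ left out. Let $E_i$ be the event that $a_i=a$ and $L(a)+3i\rho<V_{-i}$. These events are disjoint, since $E_i\cap E_{i'}$ would require both $3i<i'$ and $3i'<i$. On $G\cap E_i$, every $i'\ne i$ satisfies
\[ \hat L_i+2i\rho\le L(a)+3i\rho<L(a_{i'})+i'\rho\le\hat L_{i'}+2i'\rho, \]
so the vote goes to $a$.

Now $V_{-i}$ is independent of $a_i$, and $V_{-i}\ge V$. Therefore
\[ \P(\text{vote for }a)\ge\frac12\sum_i\P(E_i)\ge\frac{w(a)}2\sum_{i=1}^s\P(X>3i\rho). \]
Since $X\le s+\rho\le3(s+1)\rho$, at least $X/(3\rho)-1$ of the indices $i\in[s]$ satisfy $X>3i\rho$. Taking expectations gives the claim.
\end{proof}

Call an epoch $I$ of positive level \emph{heavy} if $S_I>27mn\rho$. Our second lemma shows that heavy epochs are rare, whatever the dishonest users do.

\begin{lemma}\label{lem:heavy}
Let $\lambda=2\log_2(2mA)$. Conditionally on the history when an epoch begins, it has at most $\lambda$ heavy children in expectation. No epoch of level $d$ is heavy.
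\end{lemma}
\begin{proof}
Let $I$ be a heavy child and condition on $\F_I$. Let $c\ge1$ be the number of copies of $a$ in the parent's box. The box holds at most $mA$ ballots, so $w_I(a)\ge c/(mA)$. Let $Y$ be the number of honest votes for $a$ in $I$. Each session is a tester with probability $A/n$, so Lemma~\ref{lem:vote} gives
\[ \mu:=\E Y\ge\frac An\cdot\frac c{mA}\cdot\frac{S_I-3n\rho}{6\rho}\ge4c. \]

Write $Y=\sum_xF_xZ_x$. Here $F_x$ indicates that $x$ is a tester, and $Z_x$ indicates that $x$ would vote for $a$ if it were one. The variable $Z_x$ depends only on the samples of $x$ for $I$, its draws of $(j,i)$ during $I$, and the fixed losses. So the $Z_x$ are independent of one another and of the set of testers. The $F_x$ are pairwise negatively correlated, and hence $\mathrm{Var}(Y)\le\mu$. Chebyshev's inequality gives
\[ \P(Y<c)\le\frac{\mu}{(3\mu/4)^2}\le\frac49. \]

Thus each heavy child at least doubles the number of copies of $a$, with conditional probability at least $\frac12$. That number starts at $1$, never decreases, and never exceeds $2mA$. It can double at most $\log_2(2mA)$ times, which proves the first claim.

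For the second claim, the first slot alone shows that $S_I\le|I|+n\rho$. At level $d$ this is at most $2n\rho$.
\end{proof}

It remains to choose the slots with which each session is compared.

\begin{proof}[Proof of Theorem~\ref{thm:voting}]
Declare the epoch of level $0$ to be \emph{split}. A child of a split epoch is split if it is heavy, and is a \emph{piece} otherwise. By Lemma~\ref{lem:heavy} no epoch of level $d$ is split, so the pieces partition the horizon. The same lemma shows that level $j$ has at most $\lambda^j$ split epochs in expectation. Since $\lambda\ge2$, the expected number of pieces is at most
\[ m\sum_{j<d}\lambda^j\le2m\lambda^{d-1}. \]
Whether $I$ is a piece is determined by $\F_I$.

Apply Lemma~\ref{lem:priced} to an honest session $x$. On a test step, take the cost vector and the observation to be zero, which leaves PRICED unchanged. On any other step, the cost of a slot is the loss of its arm. During a piece $I$, compare with the slot of $I$'s level that attains $V_{x,I}$. This slot is determined before $x$ acts in $I$, as the lemma requires.

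If that slot has index $i$, its total cost during $I$ is at most $L_{x,I}(a_i)$. The charge for switching to it is at most $i\rho$, and these two quantities add up to $V_{x,I}$. The remaining term in Lemma~\ref{lem:priced} is $\frac s2\cdot d\eta/\sqrt{ds}\le\rho$. So the expected loss of $x$ outside test steps is at most $\rho+\E\sum_IV_{x,I}$, where the sum is over the pieces in which $x$ acts.

Each step is a test step with probability $A/n$. Summing over honest sessions and subtracting the loss of $a$, we get
\begin{align*}
\Reg(H,a)&\le\frac{AT}n+n\rho+\E\sum_{\text{pieces }I}\ \sum_xX_{x,I}\\
&=\frac{AT}n+n\rho+\E\sum_{\text{pieces }I}S_I\\
&\le\frac{AT}n+n\rho+54\,m^2\lambda^{d-1}n\rho.
\end{align*}
The second line holds because being a piece is $\F_I$-measurable, and the third because no piece is heavy.

Finally, $AT/n\le A^{1/3}T^{2/3}$, $m^2\le4k^{1/d}$ and $\lambda=O(\log(Ak))$. Also
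\[ n\rho=O\bigl(\sqrt d\,\log(dk)\sqrt{TN'}\bigr),\qquad\sqrt{TN'}\le\sqrt{TN}+A^{1/3}T^{2/3}. \]
The factors depending only on $d$ are absorbed into $C^d$.
\end{proof}

\section{Appendix: Lower bounds}

In each construction every user follows the protocol, using her own losses. This is a legal behavior for the users outside $H$, whichever group we call $H$.

\subsection{The consistent model}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $R^*=R(\max\{h,N/2\})$. We have $R(h)\ge R^*\ge R(N)$, so the second claim follows from the first.

Suppose first that all users see the same losses, which are independent fair bits. Each has expected loss $k/2$, while the better of two arms has expected loss $k/2-\Omega(\sqrt k)$. Fixing the losses gives $R(N)=\Omega(\sqrt k)$, which proves the theorem when $\kappa\le8$. So assume $\kappa>8$.

Let $\epsilon\le\frac18$. A user of \emph{type $0$} has independent Bernoulli losses, with mean $\frac12-\epsilon$ on arm $A$ and mean $\frac12$ on the other arms. A user of \emph{type $a<A$} is the same, except that arm $a$ has mean $\frac12-2\epsilon$. Choose parameters $g,r$ and a population as follows:
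\begin{itemize}
\item If $A\ge N$, let $g=A-1$ and $r=h$. All users have type $0$.
\item If $A<N$, then $N>4h$. Let $g=\min\{A-1,\lfloor N/(2h)\rfloor\}$ and $r=1$. There are $h$ users of each type $1,\dots,g$, and the rest have type $0$.
\end{itemize}
In both cases $g\ge2$ and $g/r\ge\kappa/8$, and at least $\max\{h,N/2\}$ users have type $0$.

Assign the types uniformly at random, and let $U$ be a uniformly random set of $r$ users of type $0$. Let $P$ be the joint law of the assignment, $U$ and the play. Let $P_a$ be the law when the members of $U$ are switched to type $a$ before play. Let $n_a$ count their plays of arm $a$.

Under $P$, each play of an arm $a\le g$ by a member of $U$ costs $\epsilon$ relative to arm $A$. So $\E\sum_{a\le g}n_a\le\min\{rR^*/\epsilon,\,rk\}$. Fix $a\le g$ with
\[ \E n_a\le\min\{rR^*/(\epsilon g),\,rk/2\}. \]
The chain rule for relative entropy gives
\[ \mathrm{KL}(P\,\|\,P_a)=-\tfrac12\ln(1-16\epsilon^2)\,\E n_a\le16\epsilon rR^*/g. \]
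Take $\epsilon=\min\{\frac18,\,g/(128rR^*)\}$. By Pinsker's inequality the total variation distance is at most $\frac14$, so $n_a$ has mean at most $3rk/4$ under $P_a$.

Under $P_a$, every other play by a member of $U$ costs at least $\epsilon$ relative to $a$. So the members of $U$ have average regret at least $\epsilon k/4$. Given the new assignment and the play, $U$ is a uniformly random $r$-subset of the users of type $a$, and there are at least $h$ such users. Taking them as $H$ gives $R(h)\ge\epsilon k/4$, as required.
\end{proof}

\subsection{The general model}

\begin{proof}[Proof of Theorem~\ref{thm:lowergeneral}]
For part 1, giving every step to one user yields the single-user bound $\frac1{20}\min\{T,\sqrt{TA}\}$ of \cite[Theorem 5.1]{ACFS}. Alternatively, let $N_0=\min\{N,T\}$ users act $\lfloor T/N_0\rfloor$ times each, with independent fair bits as losses. Give any remaining steps zero losses. Partition these users into $H_1$ and $H_2$, according to which of arms $1$ and $2$ has the smaller total loss for them. Each user trails her better arm by $\Omega(\sqrt{T/N_0})$ in expectation. So for some fixed losses and some $a\in\{1,2\}$ we have $\Reg(H_a,a)=\Omega(\sqrt{TN_0})$.

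For part 2, let each user act $k=T/N$ times, and put $\epsilon=\frac12\min\{1,\sqrt{A/k}\}$. Choose a uniform arm $a$ and independent fair bits $\theta_u$, and let $H=\{u:\theta_u=1\}$. The adversary keeps a number $\pi_u$ for each user, initially $\frac12$. When $u$ acts, the loss of each arm other than $a$ is a fair bit. The loss of $a$ is a bit with mean $\frac12-\epsilon(\theta_u-\pi_u)$. If $u$ plays $a$ and sees $y$, the adversary updates
\[ \pi_u\leftarrow\pi_u+2\epsilon(1-2y)\pi_u(1-\pi_u). \]

Let the transcript consist of the users' coins, the beacon, the posts, the plays and the observed losses. We claim that, given $a$ and the transcript, the $\theta_u$ are independent with means $\pi_u$. If this holds before a step, then the loss observed in that step is a fair bit, whichever arm is played. The update above is then exactly Bayes' rule, so the claim follows by induction.

In particular the transcript is independent of $a$, and each step plays $a$ with probability $1/A$. Each $\pi_u$ is a martingale that moves only when $u$ plays $a$, and then by at most $\epsilon/2$. At every time we therefore have
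\[ \E\bigl(\pi_u-\tfrac12\bigr)^2\le\frac{\epsilon^2k}{4A}\le\frac1{16},\qquad\text{so}\qquad\E\,\pi_u(1-\pi_u)\ge\frac3{16}. \]
A step $t$ taken by $u$ contributes
\[ \E\,\theta_u\bigl(\ell^t(a^t)-\ell^t(a)\bigr)=\epsilon\,\E\bigl[\mathbf 1\{a^t\ne a\}\,\pi_u(1-\pi_u)\bigr]\ge\epsilon\Bigl(\frac3{16}-\frac1{4A}\Bigr)\ge\frac\epsilon{16} \]
to the regret. Summing over $t$ and fixing $H$ and $a$ gives regret at least $\epsilon T/16=\frac1{32}\min\{T,\sqrt{TAN}\}$.
\end{proof}

\section{Appendix: Open questions}

The consistent model is now understood up to logarithmic factors. Most of the remaining questions concern the general model.

\begin{description}
\item[Smaller communities:] The term $A^{1/3}T^{2/3}$ pays for testers who explore without regard to their own losses. This is what makes their votes immune to manipulation. Can it be replaced by $\sqrt{TA}$?

\item[The leading factor:] We lose a logarithm at each time scale, because every ballot box starts afresh. Passing votes between scales might reduce the total loss to a polylogarithm, but it would also give dishonest users more chances to dilute them.

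\item[Removing the beacon:] If testers selected themselves, dishonest users would volunteer in every epoch. We do not know whether Theorem~\ref{thm:voting} holds without public randomness.

\item[Structured decisions:] Both protocols rely on some user trying each arm. Large classes of contextual policies, or of routes in a network, will need a different way to share exploration.
\end{description}

\end{document}
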